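\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\title{The min mean-weight cycle in an arbitrary network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of a graph or digraph independent exponential weights with
mean~$1$. We show that every graph of minimum degree $d$, and every digraph of
minimum out-degree $d$, has with probability $1-o(1)$ a cycle of mean weight at
most $(1+(\pi^2/2+o(1))/\log^2 d)/(ed)$. There is no assumption on the size,
expansion or symmetry of the graph, and both terms are attained by the complete
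graph. We also determine the asymptotic distribution of the minimum mean weight
on every $d$-regular graph or digraph as $d\to\infty$. Below $1/(ed)$ it is
given by a Poisson formula, and all the remaining probability sits at $1/(ed)$.
For dense regular graphs we express this distribution through the spectrum, and
show that the correction $\pi^2/(2\log^2 d)$ is exact.
\end{abstract}

\section{Introduction}

Most exact results on combinatorial optimization with random edge weights
concern the complete graph. One would like to know which of them depend on its
symmetry, and which hold in any network of large degree. This question has been
pursued for minimum spanning trees \cite{BFM}, and for long paths and cycles in
random subgraphs \cite{KLS,Rio,GNS}. Here we answer it for the weight of the
\textit{min mean-weight cycle}.

By a \textit{network} we mean a finite simple graph or digraph whose edges carry
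independent exponential weights $w_e$ with mean $1$. A digraph may have opposite
arcs, and its ``degrees'' are its out-degrees. Let $\mu$ be the minimum, over all
cycles, of the weight of the cycle divided by its length. This is the threshold
at which a parametric shortest path problem acquires a negative cycle, and its
behavior on random inputs bears on the algorithm of Young, Tarjan, and Orlin
\cite{YTO}.

Mathieu and Wilson \cite{MW} found the limiting law of $n\mu$ for the complete
graph and digraph on $n$ vertices. It is continuous below $1/e$ and has an atom
at $1/e$, the critical value that Aldous \cite{Ald} had found for light paths.
They also proved that $en\mu\le 1+(\pi^2/2+o(1))/\log^2 n$ with high
probability. Ding, Sun, and Wilson \cite{DSW} showed that when $en\mu>1$, the
value of $en\mu$ is $1+\pi^2/(2\log^2 n)+O_p(1/\log^3 n)$. Both papers apply the
second moment method to cycles of polylogarithmic length, whose numbers and
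overlaps can be counted. A general network need not have any such cycles.

We find that no network is worse than the complete graph, up to second order.
\textit{In every network of minimum degree at least $d$, with probability
$1-O(1/\log d)$,}
\begin{equation}\label{eq:main}
 \mu\le\frac1{ed}\left(1+\frac{\pi^2}{2\log^2 d}
   +O\Big(\frac{\log\log d}{\log^3 d}\Big)\right),
\end{equation}
\textit{where the implied constants are absolute} (Theorem~\ref{thm:main}).
By \cite{DSW}, the first two terms cannot be improved, and the error term is
optimal up to the factor $\log\log d$. We do not know whether that factor is
needed.

Call a cycle \textit{$c$-light} if its mean weight is at most $c/d$, and let
$M(c)$ be the expected number of $c$-light cycles. Our second result is that
this first moment determines the law of $\mu$ in every $d$-regular network:
\begin{equation}\label{eq:law}
 \Pr[\mu\le c/d]\approx
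 \begin{cases}1-e^{-M(c)}&c<1/e,\\ 1&c\ge1/e,\end{cases}
\end{equation}
in the sense that the L\'evy distance between the two sides tends to $0$ as
$d\to\infty$, uniformly over all such networks (Theorem~\ref{thm:law}). If the
network has $O(d)$ vertices, then $M(c)$ is asymptotically a function of the
eigenvalues, the jump at $1/e$ has size bounded away from $0$, and
\eqref{eq:main} is an equality with high probability when $\mu>1/(ed)$
(Theorem~\ref{thm:dense}).

It is instructive to compare with the min \textit{max}-weight cycle, which is the
first cycle to appear in bond percolation. For undirected graphs there are
general upper bounds on its threshold \cite{AB,Nel}. Decreusefond and Z\'emor
\cite{DZ} proved a related bound, for regular graphs of fixed degree, on when a
random edge set contains half of some cycle. For digraphs, however, no bound on
the min max weight in terms of $d$ is possible (compare the concluding remarks
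of \cite{KLS}). Arrange $\ell$ sets of $d$ vertices in a ring, and join each set
completely to the next. Every cycle must cross the worst of the $\ell$ gaps, so
the min max weight is unbounded as $\ell\to\infty$. The mean weight nevertheless
obeys \eqref{eq:main}. In this example the term $\pi^2/(2\log^2 d)$ has the form
of the Brunet--Derrida correction to the speed of a front with $d$ particles
\cite{BD,BG}.

We start by reviewing two general tools, and by constructing a distribution of
weights under which a path is uniformly light. Below $1/e$, a switching argument
shows that most cycles have few chords, and the second moment method then
applies. Above $1/e$ the main task is to find suitable cycles at all. We use a
random walk conditioned to return to its start, on the first time scale at which
some vertex has return probability $(\log d)^{O(1)}/d$. A lemma on transient
Markov chains (Lemma~\ref{lem:chain}) shows that this walk has few chords,
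whatever the graph. Its length is not bounded in terms of $d$, and the second
moment may be exponentially large in that length. We therefore use the second
moment only to find a closed walk that is light apart from a small set of edges,
and we pay for these edges separately.

\section{Review of planting and spread measures}

The first tool is the planting argument of Mossel, Niles-Weed, Sun, and Zadik
\cite{MNSZ}, in the following form.

\begin{lemma}\label{lem:plant}
Let $\nu$ be a probability measure on a finite set, and for each element $x$ let
$Z_x$ be a probability density with respect to a fixed probability measure, whose
expectation we denote by $\E$. Sample $X$ from $\nu$, then an observation with
density $Z_X$, and then a fresh sample $X'$ from the conditional law of $X$ given
the observation. For any set $\mathcal B$ of pairs,
\[
 \Pr[(X,X')\in\mathcal B]^2\le\sum_{(x,x')\in\mathcal B}\nu(x)\nu(x')\,\E[Z_xZ_{x'}].
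\]
\end{lemma}
\begin{proof}
Let $Z=\sum_x\nu(x)Z_x$ and $Y=\sum_{\mathcal B}\nu(x)\nu(x')Z_xZ_{x'}\le Z^2$.
The probability in question is $\E[Y/Z;Z>0]\le\E\sqrt Y\le\sqrt{\E Y}$.
\end{proof}

A random subset $R$ of a finite set is \textit{$p$-spread} if
$\Pr[S\subseteq R]\le p^{|S|}$ for all $S$. Write $w(R)=\sum_{e\in R}w_e$, and let
$\min_R$ denote the minimum over the possible values of $R$. The second tool is
due to Frankston, Kahn, Narayanan, and Park \cite[Theorem~1.7]{FKNP}.

\begin{theorem}[\cite{FKNP}]\label{thm:FKNP}
If $R$ is $p$-spread, $|R|\le m$, and the $w_e$ are independent and uniform on
$[0,1]$, then $\E\min_R w(R)=O(pm)$, with an absolute constant.
\end{theorem}

(It is stated there for distributions with rational probabilities, and the
general case follows by approximation.) The bound also holds for exponential
weights. Indeed, write $w=2\min(w',w'')$ with $w',w''$ independent exponentials,
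and choose $R$ using the uniform variables $1-e^{-w'_e}=\frac12\E[w_e\mid w']$.

We need to allow a prefactor in the definition of spread. We do this by the
peeling procedure of Kupavskii and Zakharov \cite{KZ}.

\begin{lemma}\label{lem:complete}
Suppose $|R|\le m$ and $\Pr[S\subseteq R]\le\kappa p^{|S|}$ for all $S$, where
$\kappa\ge1$. For independent exponential weights with mean $1$,
\[
 \E\min_R w(R)=O\big(pm+\min(\kappa p,1)\log 2\kappa\big).
\]
\end{lemma}
\begin{proof}
Let $\nu_1$ be the law of $R$. As long as the total mass $|\nu_i|$ is at least
$1/2$, choose a maximal set $S_i$ with
$\nu_i(R\supseteq S_i)\ge(2p)^{|S_i|}|\nu_i|$, and obtain $\nu_{i+1}$ by deleting
the sets that contain $S_i$. The hypothesis gives $|S_i|\le\log_2 2\kappa$. By
maximality, $R\setminus S_i$ is $2p$-spread under $\nu_i$ conditioned on
$R\supseteq S_i$. The process stops after deleting mass at least $1/2$. So if $i$
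is chosen with probability proportional to the mass deleted at stage $i$, then
$\Pr[S\subseteq S_i]\le2\kappa p^{|S|}$, and $S_i$ is $2\kappa p$-spread.

Write $w=2\min(w',w'')$. Choose $i$ to minimize $w'(S_i)$. The expected minimum
is $O(\kappa p\log2\kappa)$ by Theorem~\ref{thm:FKNP}, and it is trivially
$O(\log 2\kappa)$. Then choose $R\supseteq S_i$ to minimize $w''(R\setminus S_i)$,
which has expectation $O(pm)$.
\end{proof}

\section{Uniformly light weights}

As in \cite{Din,MW,DSW}, we work with weights whose partial sums stay in a strip.
For $a\in[0,\infty)^k$ put $s_0=0$ and $s_i=\sum_{j\le i}(1-a_j)$, and let
\[
 \Omega_k=\{a\in[0,\infty)^k:\ 0\le s_i\le A\text{ for all }i\le k\}.
\]
On $\Omega_k$ we have $\sum_j a_j\le k$, and any $m$ cyclically consecutive
coordinates add up to at most $m+A$. The principal eigenfunction of the walk
$(s_i)$ in the strip is analyzed in \cite{DSW}. For our purposes an explicit
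approximation suffices.

\begin{lemma}\label{lem:strip}
Let $A$ be large and $N=eAe^A$. There is a number
$\rho=\exp[1-\pi^2/(2A^2)+O(A^{-4})]$, and for each $k$ a probability density
$f_k$ on $\Omega_k$, with the following property. If $I\subseteq\{1,\dots,k\}$ is
a union of $r$ intervals, then the marginal density of $(a_i)_{i\in I}$ is at most
$N^r\rho^{-|I|}$. In particular, $\Omega_k$ has volume at least $\rho^k/N$.
\end{lemma}
\begin{proof}
Let $b=\pi/A$ and $\xi=b\cot b+b\sqrt{-1}$. Put
\[
 \varphi(s)=\operatorname{Im}e^{\xi s}=e^{sb\cot b}\sin bs,\qquad
 \rho=\frac{e^\xi}{\xi}=e^{b\cot b}\,\frac{\sin b}{b}.
\]
Then $\rho\le e$ has the stated expansion. We have $0\le\varphi\le e^A$ on $[0,A]$
and $\varphi\le0$ on $[A,A+1]$. So for $0\le s\le A$,
\[
 \psi(s):=\int_0^{\min(A,s+1)}\varphi\ \ge\int_0^{s+1}\varphi
 =\rho\varphi(s)+\frac{\sin^2b}{b}\ \ge\ \rho\varphi(s)+\frac1A .
\]
Let $f_k$ be the law of the Markov chain in which $s_t$ has density
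$\varphi/\psi(s_{t-1})$ on $[0,\min(A,s_{t-1}+1)]$. The transition densities for
the steps $i<t\le j$ have product
\[
 \frac{\varphi(s_j)}{\psi(s_i)}\prod_{t=i+1}^{j-1}\frac{\varphi(s_t)}{\psi(s_t)}
 \le Ae^A\rho^{-(j-i-1)}\le N\rho^{-(j-i)}.
\]
Apply this to each interval of $I$, and integrate out the other coordinates from
last to first.
\end{proof}

\section{Below the critical point: the first moment is sharp}

In this section all degrees are at most $d$. There are then at most $d^m$ walks of
length $m$ from a given vertex, and at most $d^{m-1}$ between two given vertices.
A set of $m$ edges has total weight at most $x$ with probability at most $x^m/m!$.
In particular, a $k$-cycle is $c$-light with probability at most $(ce/d)^k$.

An \textit{excursion} of a cycle $C$ is a path between two distinct vertices of
$C$ that has no edge and no other vertex on $C$. For $0<z<1$ let
\[
 W(z)=\sum_C|C|\,(z/d)^{|C|},\qquad q_z(C)=\sum_{\text{excursions }J}(z/d)^{|J|}.
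\]

\begin{lemma}\label{lem:switch}
Fix $z,z'\in(0,1)$ and $\eps>0$. For large $d$, the cycles with
$q_{z'}(C)\le2\eps|C|$ contribute at least half of $W(z)$.
\end{lemma}
\begin{proof}
Choose a constant $m_0$ so that $\sum_{m>m_0}(z')^m\le\eps$. The excursions longer
than $m_0$ contribute at most $\eps|C|$ to $q_{z'}(C)$. Let $q(C)$ be the
contribution of the others.

Given such an excursion $J$ from $x$ to $y$, form a cycle $C'$ from $J$ and an arc
of $C$ from $y$ to $x$. If the other arc of $C$ has length $j$, then
$|C|+|J|=|C'|+j$. Given $C'$ and $j$, there are at most $2m_0|C'|$ choices for $J$,
and at most $d^{j-1}$ for the other arc. Hence
\[
 \sum_C(z/d)^{|C|}q(C)\le z^{-m_0}\sum_{C'}2m_0|C'|(z/d)^{|C'|}\sum_{j\ge1}\frac{z^j}{d}
 =O(W(z)/d).
\]
So the cycles with $q(C)>\eps|C|$ contribute $O(W(z)/d)$ to $W(z)$.
\end{proof}

\begin{theorem}\label{thm:below}
The following hold as $d\to\infty$, uniformly over networks of maximum degree at
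most $d$.
\begin{enumerate}
\item[(a)] If $c\le1/e$, then $\Pr[\mu>c/d]\ge e^{-M(c)}-o(1)$.
\item[(b)] If $0<c<c'<1/e$ are fixed, then $\Pr[\mu>c'/d]\le e^{-M(c)}+o(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each cycle is $c$-light with probability at most $d^{-2}$, so Harris's inequality
gives $\Pr[\mu>c/d]\ge\exp[-M(c)/(1-d^{-2})]$. This proves (a). For (b), let
$z=ce$, $z'=c'e$, and $W=W(z)$. It suffices to treat sequences of networks along
which $W$ is bounded or tends to infinity.

Suppose $W$ is bounded, and fix $k_0$. The cycles longer than $k_0$ contribute at
most $W/k_0$ to $M(c)$. Among the others, consider a cycle $C$, and the cycles
$C'$ that share an edge with $C$ and have $m\ge1$ edges outside it. These edges
form excursions, so there are $O(d^{m-1})$ such $C'$. Each is $c$-light together
with $C$ with probability $O(d^{-|C|-m})$. The two error terms in the Chen--Stein
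bound \cite[Theorem~1]{AGG} are therefore $O(W/d)$. So
$\Pr[\mu>c/d]\le\exp[-M(c)+W/k_0]+o(1)$, and we let $k_0\to\infty$.

Suppose now that $W\to\infty$. In Lemma~\ref{lem:strip}, fix $A$ so large that
$c'\rho=ze^{3\zeta}$ with $\zeta>0$. Give each $k$-cycle $C$ a starting point and
a direction. Let $U_C$ be the event that its weights, multiplied by $d/c'$, lie in
$\Omega_k$. On this event $C$ is $c'$-light, and for large $d$,
\[
 \Pr[U_C]\ge(c'/d)^ke^{-k/d}\rho^k/N\ge(z/d)^ke^{2\zeta k}/N.
\]
On $U_C$, each subpath of length $m$ has weight at most $(m+A)c'/d$. For a given
path this has probability at most $e^A(z'/d)^m$.

If $C'$ shares an edge with $C$, then its remaining edges form edge-disjoint
excursions of $C$. At most two cycles give the same set of excursions, since the
symmetric difference of two such cycles is empty or is all of $C$. So, summing
over the cycles $C'$ that share an edge with $C$, including $C$ itself,
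\begin{equation}\label{eq:cluster}
 \sum_{C'}\Pr[U_{C'}\mid U_C]\le2\prod_J\big(1+e^A(z'/d)^{|J|}\big)
 \le2\exp[e^Aq_{z'}(C)].
\end{equation}
Keep only the cycles with $e^Aq_{z'}(C)\le\zeta|C|$, and for these let
\[
 Y=\sum_Ct_C1_{U_C},\qquad
 t_C=\frac{|C|(z/d)^{|C|}}{\Pr[U_C]}\le\frac N\zeta e^{-\zeta|C|}.
\]
Lemma~\ref{lem:switch} gives $\E Y\ge W/2$. Edge-disjoint cycles are independent.
Ordering each remaining pair so that $|C'|\ge|C|$ and using \eqref{eq:cluster},
we get $\Var Y\le(4N/\zeta)\,\E Y$. Hence $\Pr[\mu>c'/d]\le\Pr[Y=0]=O(1/W)\to0$.
\end{proof}

\section{Closed walks with few chords}

The switching in Lemma~\ref{lem:switch} relies on $z<1$, which makes long arcs
negligible. Above the critical point we need a different reason for chords to be
rare.

\subsection{Shortcuts in a transient chain}

Let $Q$ be a substochastic matrix on a finite set, with finite Green function
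$g=\sum_{j\ge0}Q^j$. Let $X_0=v,X_1,\dots,X_{\ell-1}$ be the corresponding killed
Markov chain. For $m\ge1$ and $\gamma>0$ put
\[
 H_m(x)=\{y:(Q^mg)(x,y)>\gamma\}.
\]
These are the states that the chain from $x$ has a good chance of visiting at time
$m$ or later. For a matrix $K$ and a set $H$ we write $K(x,H)=\sum_{y\in H}K(x,y)$.

\begin{lemma}\label{lem:chain}
Suppose $g(y,y)\le1+\theta\le2$ for all $y$. Let $K$ be a matrix with
$0\le K(x,y)\le\min(Q(x,y),1/d)$. Then, with an absolute constant,
\[
 \E\sum_{t<\ell}K^m(X_t,H_m(X_t))
 =O\left(\frac\theta\gamma+\sqrt{\frac m{\gamma d}}\,\right)\E\ell .
\]
\end{lemma}

The idea is as follows. Suppose that many states a few steps from $x$ lie in
$H_m(x)$. If they can reach one another in both directions, then some return
probability is large. If not, then moving to one of them puts many others out of
reach, and a supermartingale bound limits how often that happens.

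\begin{proof}
It suffices to prove the bound with $H_m(x)$ replaced by
\[
 Y(x)=\{y:\gamma<(Q^mg)(x,y)\le2\gamma\},
\]
and then to sum over the thresholds $\gamma,2\gamma,4\gamma,\dots$. Since
$g\le2$, we may assume $\gamma<2$.

Fix $x$, and write $Y=Y(x)$, $\sigma=K^m(x,\cdot)$, and $p=\sigma(Y)$. The atoms of
$\sigma$ are at most $1/d$. Set $g(X_t,\cdot)=0$ for $t\ge\ell$, and let $\chi(x)$
be the expected number of $y\in Y$ with $g(X_m,y)\le\gamma/2$, for the chain
started at $x$. We claim that
\begin{equation}\label{eq:local}
 p\le\frac4d+\frac{128\,\theta}\gamma+\sqrt{\frac{8\chi(x)}d}.
\end{equation}
Call $(z,y)\in Y^2$ \textit{weak} if $g(z,y)\le\gamma/2$. If the weak pairs have
$\sigma\otimes\sigma$-measure more than $p^2/8$, then
\[
 \chi(x)\ge\sum_{y\in Y}\sigma\{z:(z,y)\text{ is weak}\}\ge dp^2/8,
\]
and \eqref{eq:local} holds. So suppose that their measure is at most $p^2/8$, and
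that $p>4/d$. There is then a state $y_0\in Y$ such that the $z$ for which
$(z,y_0)$ or $(y_0,z)$ is weak have measure at most $p/4$. Let
$r(z)=\sum_{y\in Y}g(z,y)\sigma(y)$. By the definition of $Y$ we have
$\sum_z\sigma(z)r(z)\le2\gamma p$, so the $z$ with $r(z)>8\gamma$ also have measure
at most $p/4$. Removing these two sets and $y_0$ from $Y$ leaves a set $Z$ with
$\sigma(Z)\ge p/4$.

Let $h$ be the probability that the chain from $y_0$ hits $Z$. The strong Markov
property at the hitting time gives
\[
 \frac{\gamma p}8\le\sum_{z\in Z}g(y_0,z)\sigma(z)\le8\gamma h,
 \qquad
 \theta\ge g(y_0,y_0)-1\ge\frac{h\gamma}2 .
\]
Hence $p\le128\,\theta/\gamma$, which proves \eqref{eq:local}.

For fixed $y$, the process $g(X_t,y)$ is a nonnegative supermartingale. By repeated
use of the maximal inequality, it makes at least $j$ downcrossings of
$[\gamma/2,\gamma]$ with probability at most $2^{1-j}g(v,y)/\gamma$. If
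$y\in Y(X_t)$ and $g(X_{t+m},y)\le\gamma/2$, then there is a downcrossing during
$[t,t+m]$. Splitting the times $t$ by their residue modulo $m$, we obtain
\[
 \E\sum_{t<\ell}\chi(X_t)\le\sum_y\frac{2m\,g(v,y)}\gamma=\frac{2m}\gamma\,\E\ell .
\]
Now sum \eqref{eq:local} along the chain and apply the Cauchy--Schwarz inequality.
The term $4/d$ is absorbed because $\gamma<2$.
\end{proof}

\subsection{Choice of the walks}

For the rest of this section and the next, $d$ is large, all implied constants are
absolute, and
\[
 \Lambda=\log d,\qquad L=\lceil\Lambda^{12}\rceil .
\]
Given a network of minimum degree at least $d$, choose $d$ out-neighbors of each
vertex (in the undirected case, $d$ neighbors). This defines a digraph $D$ with all
out-degrees equal to $d$. Let $P$ be the transition matrix of simple random walk
on $D$. In the undirected case, two opposite arcs of $D$ lie on the same edge of
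the network.

For a walk $X=(X_0,\dots,X_k)$ in $D$, let $V(X)$ be its set of vertices. Step $t$
goes from $X_{t-1}$ to $X_t$, and its \textit{index} is the number of times that
$X_{t-1}$ occurs among $X_0,\dots,X_{t-1}$.

\begin{lemma}\label{lem:walks}
There are a vertex $v$, an integer $k\ge L^6$, a matrix $0\le K\le P$, vertex sets
$H_m(x)$, and a nonempty family $\W$ of walks of length $k$ that visit $v$ exactly
at times $0$ and $k$, such that
\begin{equation}\label{eq:kappa}
 1\le\kappa:=\frac{d^{k-1}}{|\W|}\le\frac{8k\log^4k}{L^7},
\end{equation}
and such that every $X\in\W$ has the following properties.
\begin{enumerate}
\item[(i)] $\sum_{t=1}^{k-1}\log\big(P(X_{t-1},X_t)/K(X_{t-1},X_t)\big)\le40k/L$.
\item[(ii)] At most $40k/L$ pairs $(t,m)$ have $1\le m\le L$, $t+m<k$, and
 $X_{t+m}\in H_m(X_t)$.
\item[(iii)] $\sum_{t<k}\sum_{m=1}^LK^m\big(X_t,V(X)\setminus H_m(X_t)\big)\le20L^{11}k/d$.
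\item[(iv)] At most $40k/L$ steps have index at least $2$.
\item[(v)] At most $10L^{14}k/d^2$ steps have index at least $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{The time scale.} Let $\theta=L^7/d$ and $\gamma=L^{10}/d$. Let $\tau_x$ be
the first positive time at which the random walk is at $x$, and put
$F_x(\beta)=\E_xe^{-\beta\tau_x}$. Then $F_x(\beta)\le1/(\beta d)$. Since $D$ is
finite, some vertex $x$ is recurrent, and for it $F_x(\beta)\to1$ as $\beta\to0$.
So there is a largest $\beta\in(0,e^{-2}]$ for which
\[
 \max_xF_x(\beta)\ge\theta\Big(1-\frac1{\log(1/\beta)}\Big).
\]
This $\beta$ is less than $e^{-2}$ and gives equality. Let $v$ attain the maximum.
Then $F_x(\beta)\le\theta$ for every $x$. Also $F:=F_v(\beta)\ge\theta/2$, and hence
$\beta\le2L^{-7}$. Comparing derivatives at $\beta$ gives
$-F_v'(\beta)\ge\theta/(\beta\log^2(1/\beta))$.

Let $\nu$ be the probability measure that gives mass $e^{-\beta\ell}d^{-\ell}/F$ to
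each walk that starts at $v$ and ends at its first return, at time $\ell$. Its
mean length is
\begin{equation}\label{eq:ellbar}
 \bar\ell=-\frac{F_v'(\beta)}F\ge\frac1{\beta\log^2(1/\beta)}\ge10\Lambda L^6 .
\end{equation}

\textit{The chain.} Put $h(x)=\E_xe^{-\beta\tau_v}$. Under $\nu$, the sequence
$X_0,\dots,X_{\ell-1}$ is the killed chain on $\{x:h(x)>0\}$ with
\[
 Q(x,y)=e^{-\beta}P(x,y)\frac{h(y)}{h(x)}\quad(y\ne v),\qquad Q(x,v)=0,
\]
where killing means stepping to $v$. The factors $h$ cancel around a loop. So the
return probability of this chain at any $y$ is at most $F_y(\beta)\le\theta$, and
$g(y,y)\le1+2\theta$. Let $K=\min(P,Q)$ entrywise, extended by zero, and let
$H_m(x)$ be as in Lemma~\ref{lem:chain}.

Let $\Delta(x)$ be the total variation distance between $P(x,\cdot)$ and the law of
a step from $x$ under $\nu$. The relative entropy of $\nu$ with respect to the
random walk stopped at $\tau_v$ is $-\beta\bar\ell-\log F\le\Lambda$. The chain rule
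for relative entropy, Pinsker's inequality, and Cauchy--Schwarz give
\begin{equation}\label{eq:pinsker}
 \E\sum_{t<\ell}\Delta(X_t)\le\sqrt{\Lambda\bar\ell}\le\bar\ell/L^3 .
\end{equation}

\textit{The five statistics.} Let $B_1,\dots,B_5$ be the quantities bounded in
(i)--(v), with $\ell$ in place of $k$. Since $Q\log(P/K)\le(P-Q)_+$, we get
$\E B_1\le\bar\ell/L^3$ from \eqref{eq:pinsker}.

For $B_2$ we use $Q^m=K^m+\sum_{j<m}Q^j(Q-K)K^{m-1-j}$. Row $x$ of $Q-K$ has sum at
most $\Delta(x)$. So Lemma~\ref{lem:chain} and \eqref{eq:pinsker} give
\[
 \E B_2\le\sum_{m=1}^L\left[O\Big(\frac\theta\gamma+\sqrt{\frac m{\gamma d}}\,\Big)
 +\frac m{L^3}\right]\bar\ell\le\frac{2\bar\ell}L .
\]

For $B_3$, fix $m$, and sum $K^m(X_t,X_u)$ over the pairs of times $t,u<\ell$ with
$X_u\notin H_m(X_t)$. There are three ranges.
\begin{itemize}
\item Given the chain up to time $u$, the terms with $t\ge u$ have expected sum at
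 most $\sum_{j\ge0}Q^{j+m}(X_u,X_u)\le2\theta$.
\item For each $t$, the terms with $t<u<t+m$ have sum at most $L/d$.
\item Given the chain up to time $t$, the terms with $u\ge t+m$ have expected sum
 $\sum_{y\notin H_m(X_t)}K^m(X_t,y)\,(Q^mg)(X_t,y)\le\gamma$.
\end{itemize}
Thus $\E B_3\le L(2\theta+L/d+\gamma)\bar\ell\le2L^{11}\bar\ell/d$.

Finally, $B_4$ and $B_5$ count the times that are followed by at least one,
respectively two, returns of the chain to the same vertex. So
$\E B_4\le\theta\bar\ell$ and $\E B_5\le\theta^2\bar\ell$.

\textit{The length.} Call a walk \textit{good} if $\ell\ge\bar\ell/10$ and
\[
 B_1+B_2+B_4\le40\ell/L,\qquad B_3\le20L^{11}\ell/d,\qquad B_5\le10\theta^2\ell .
\]
The walks that fail any one of these four conditions contribute at most
$\bar\ell/10$ to $\E\ell$. So $\sum_kk\,\nu(\text{good},\ell=k)\ge\bar\ell/2$. Since
$\sum_{k\ge\bar\ell/10}1/(k\log^2k)<1/2$, there is some $k\ge\bar\ell/10$ for which
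the set $\W$ of good walks of length $k$ has $\nu(\W)\ge\bar\ell/(k^2\log^2k)$. By
\eqref{eq:ellbar} we have $k\ge L^6$ and $k\ge\beta^{-1/2}$. Therefore
\[
 \frac{|\W|}{d^k}=Fe^{\beta k}\nu(\W)
 \ge\frac\theta2\cdot\beta k\cdot\frac{\bar\ell}{k^2\log^2k}
 \ge\frac\theta{2k\log^2k\,\log^2(1/\beta)}\ge\frac\theta{8k\log^4k}.
\]
This is the upper bound in \eqref{eq:kappa}. The lower bound holds because the
last step of a walk in $\W$ is forced.
\end{proof}

\subsection{Spread of the walks}

For $X\in\W$, let $E(X)$ be the set of edges of the network that are used by steps
of index at most $2$. Each edge is used by at most four such steps.

\begin{lemma}\label{lem:spread}
If $X$ is uniform in $\W$ and $|S|<k$, then
$\Pr[S\subseteq E(X)]\le\kappa(16/d)^{|S|}$.
\end{lemma}
\begin{proof}
Suppose $S\subseteq E(X)$. For each edge of $S$, mark one step of index at most $2$
that uses it, and record the direction and index of that step. There are at most
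$4^{|S|}$ possible records. Record also the last unmarked step $t$ and the vertex
$X_t$. We have $t\ge k-|S|$, and $X_t$ is either $v$ or the tail of a marked step.
So this adds at most $(|S|+1)^2\le4^{|S|}$ possibilities.

A complete record prescribes the outcomes of $|S|+1$ different steps, each of which
can be recognized from the preceding part of the walk. Simple random walk obeys
all these prescriptions with probability at most $d^{-|S|-1}$. So at most
$16^{|S|}d^{k-|S|-1}$ walks in $\W$ have $S\subseteq E(X)$.
\end{proof}

\section{Above the critical point: light cycles in every network}

We apply Lemma~\ref{lem:strip} with $A=\Lambda-146\log\Lambda$, so that
$N\le d/L^{12}$. Let
\begin{equation}\label{eq:lambda}
 \eta=\Lambda^{-3},\qquad
 \lambda=\frac{e^{1+\eta}}\rho
 =1+\frac{\pi^2}{2\Lambda^2}+O\Big(\frac{\log\Lambda}{\Lambda^3}\Big).
\end{equation}
Let $u=(u_e)$ be independent exponential weights with rate $\lambda/(ed)$. We aim to
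find a walk in $\W$ whose mean $u$-weight is at most about $1$, once a few of its
edges are disregarded.

Call a step of $X\in\W$ \textit{simple} if each of its two endpoints occurs only
once among $X_0,\dots,X_k$. The first and last steps are not simple. By (iv), only
$O(k/L)$ steps are not simple. The edge of a simple step is used by no other step,
and these edges form vertex-disjoint paths.

To \textit{plant} $X$, sample $a$ from $f_k$, and for each simple step $t$ replace
the weight of its edge by $a_t$. Replace the weights of the other edges of $E(X)$
by independent uniform variables on $[0,1]$. Let $Z_X$ be the density of the
resulting weights with respect to the law of $u$. Now choose $X$ uniformly from
$\W$, independently of $u$, and plant it. Let $X'$ be a fresh sample from the
conditional law of $X$ given the resulting weights, as in Lemma~\ref{lem:plant}.

\begin{lemma}\label{lem:overlap}
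With probability at least $1-1/d$ we have $|E(X)\cap E(X')|\le2k/\Lambda^7$.
\end{lemma}
\begin{proof}
Fix $X\in\W$. For $X'\in\W$, let $J$ be the set of simple steps of $X'$ whose edge
belongs to a simple step of $X$. Call the maximal intervals in $J$ \textit{runs},
and let $r$ be their number. Apart from the edges of the runs, $E(X)\cap E(X')$ has
$O(k/L)$ elements. So the event we wish to exclude implies $|J|\ge k/\Lambda^7$.

\textit{A single pair.} Integrate out the edges that are not in $E(X)\cap E(X')$.
This shows that $\E[Z_XZ_{X'}]$ is at most the supremum of the ratio of two
densities on the shared edges: that of the weights planted for $X'$, and that of
$u$. The simple steps of $X'$ on shared edges form at most $r+O(k/L)$ intervals.
So by Lemma~\ref{lem:strip} the first density is at most $N^{r+O(k/L)}\rho^{-|J|}$.
Planted weights are at most $A+1\le\Lambda$, so on the support of the first density
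the second is at least $(\lambda/(ed))e^{-\Lambda/d}$ per edge. Since
$e/(\lambda\rho)=e^{-\eta}$, we obtain
\begin{equation}\label{eq:pair}
 \E[Z_XZ_{X'}]\le d^{O(k/L)}N^r\big(de^{-\eta}\big)^{|J|}.
\end{equation}

\textit{The sum over $X'$.} We claim that
\begin{equation}\label{eq:sum}
 \sum_{X'\in\W:\,J\ne\varnothing}N^rd^{-(k-|J|)}\le d^{O(k/L)}.
\end{equation}
The runs are vertex-disjoint subpaths of $X$, each traversed forwards or backwards.
The rest of $X'$ consists of an initial walk from $v$, a final walk to $v$, and
$r-1$ \textit{links}, each going from the end of one run to the start of the next.
The links start at distinct vertices of $X$.

To the initial walk and to each link, attach one bit giving the direction of the
next run. Then $X'$ is determined by the initial walk, the final walk, and the
unordered set of links, together with these bits. Indeed, a run follows $X$ until
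it first reaches a vertex at which a link or the final walk starts. Define the
$P$-weight of a walk to be the product of the entries of $P$ along it, and likewise
for $K$. The factor $d^{-(k-|J|)}$ is the product of the $P$-weights of the initial
walk, the final walk, and the links. Summing over the initial walk with its bit
gives at most $2k$, and summing over the final walk gives at most $k^2$.

By (i) for $X'$, we may replace the $P$-weights of the links by their $K$-weights,
at the cost of a factor $e^{40k/L}$. Call a link of length $m$ from $x$ to $y$
\textit{ordinary} if $m\le L$ and $y\notin H_m(x)$. By (ii) for $X'$, at most
$41k/L$ links are not ordinary. Their total length is at most $k$. So we may
multiply the weight of each such link by $e^{-m/L}d^{-2}$, at the cost of a factor
$e^{k/L}d^{82k/L}$. After this change, the links from a given vertex that are not
ordinary have total weight at most $L/d^2$. The left side of \eqref{eq:sum} is
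therefore at most
\[
 d^{O(k/L)}\cdot2k^3N\prod_{x\in V(X)}
 \left(1+2N\Big[\frac L{d^2}+\sum_{m=1}^LK^m\big(x,V(X)\setminus H_m(x)\big)\Big]\right).
\]
By (iii) for $X$ and the bound $N\le d/L^{12}$, the product is $e^{O(k/L)}$. Since
$k\ge L^6$, we also have $k\le d^{k/L}$. This proves \eqref{eq:sum}.

Now $1/|\W|=\kappa d^{1-k}$ and $\kappa\le k^2$. By Lemma~\ref{lem:plant},
\eqref{eq:pair}, and \eqref{eq:sum}, the square of the failure probability is at
most
\[
 \kappa d\cdot d^{O(k/L)}e^{-\eta k/\Lambda^7}
 \le\exp\big[O(k/\Lambda^{11})-k/\Lambda^{10}\big]\le d^{-2}.\qedhere
\]
\end{proof}

We can now prove the upper bound.

\begin{theorem}\label{thm:main}
In every directed or undirected network of minimum degree at least $d$, with
probability $1-O(1/\log d)$ there is a cycle of mean weight at most
\[
 \frac1{ed}\left(1+\frac{\pi^2}{2\log^2 d}
   +O\Big(\frac{\log\log d}{\log^3 d}\Big)\right).
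\]
The implied constants are absolute.
\end{theorem}
\begin{proof}
Write the edge weights as
\[
 w=\min\big(w'/(1-2\eta),\ w''/\eta,\ w'''/\eta\big),
\]
where $w',w'',w'''$ are independent families of exponential weights with mean $1$.
Take $u=ed\,w'/\lambda$, construct $X$ and $X'$ as above using auxiliary randomness,
and let $R=E(X)\cap E(X')$.

The weights seen after planting agree with $u$ outside $E(X)$. They also give
positive likelihood to $X'$. So in these weights the simple steps of $X'$ have total
weight at most $k$, and the other edges of $E(X')$ have weight at most $1$. Hence
\begin{equation}\label{eq:bulk}
 \text{the steps of $X'$ on edges of $E(X')\setminus R$ with index at most $2$
 have $u$-weight at most $k+O(k/L)$.}
\end{equation}

By Lemma~\ref{lem:overlap}, with probability at least $1-2/d$ the weights $u$ are
such that the event $|R|\le2k/\Lambda^7$ has conditional probability at least $1/2$.
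Fix such a $u$, and condition on this event. Recall that $R\subseteq E(X)$, and that
$X$ is independent of $u$. So Lemma~\ref{lem:spread} shows that the conditional law
of $R$ satisfies
\[
 \Pr[S\subseteq R]\le2\kappa(16/d)^{|S|}\qquad\text{for all }S.
\]
For each possible value of $R$, fix a walk $X'\in\W$ that satisfies \eqref{eq:bulk}.
Now choose $R$ to minimize $w''(R)$. By Lemma~\ref{lem:complete},
\[
 \E\,w''(R)=O\Big(\frac k{d\Lambda^7}+\min\Big(\frac\kappa d,1\Big)\log2\kappa\Big)
 =O\Big(\frac k{d\Lambda^7}\Big).
\]
In the last step we used \eqref{eq:kappa}. If $k\le d^2$, it gives
$\kappa\log2\kappa=O(k\Lambda^5/L^7)$. If $k>d^2$, it gives
$\log2\kappa=O(\log k)=O(k/(d\Lambda^7))$.

The walk $X'$ that goes with this $R$ is independent of $w'''$. So by (v), its steps
of index at least $3$ have expected $w'''$-weight at most
$10L^{14}k/d^2\le k/(d\Lambda^7)$.

Bound $w$ by $w'''/\eta$ on the steps of index at least $3$, by $w''/\eta$ on the
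other steps that use edges of $R$, and by $w'/(1-2\eta)$ on the rest. By Markov's
inequality, with probability $1-O(1/\Lambda)$ the total weight of $X'$ is at most
\[
 \frac{\lambda\,(k+O(k/L))}{(1-2\eta)\,ed}+\frac1\eta\cdot\frac k{d\Lambda^6}
 =\frac k{ed}\big(\lambda+O(\Lambda^{-3})\big).
\]

In the directed case, $X'$ decomposes into cycles, and one of them has mean weight
at most that of $X'$. In the undirected case, first cancel pairs of steps that
traverse an edge in opposite directions, until no such pair is left. Simple steps
are never cancelled, so $k-O(k/L)$ steps remain. In-degrees still equal out-degrees,
so the remaining steps decompose into cycles of length at least $3$. In both cases
the theorem follows from \eqref{eq:lambda}.
\end{proof}

\section{Regular networks}

In this section every vertex has degree exactly $d$. For digraphs we still put no
condition on the in-degrees.

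\subsection{The law of the min mean weight}

\begin{theorem}\label{thm:law}
Let $\Psi(c)$ be $0$ for $c<0$, $1-e^{-M(c)}$ for $0\le c<1/e$, and $1$ for
$c\ge1/e$. For each $\eps>0$ there is a $d_0$ such that every $d$-regular network
with $d\ge d_0$ satisfies
\[
 \Psi(c-\eps)-\eps\le\Pr[\mu\le c/d]\le\Psi(c+\eps)+\eps\qquad\text{for all }c.
\]
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:below}(a). For the lower bound, use
Theorem~\ref{thm:main} when $c\ge1/e+\eps$. For smaller $c$, apply
Theorem~\ref{thm:below}(b) to consecutive points of a fixed finite grid in $(0,1/e)$
of mesh less than $\eps/3$, and use monotonicity.
\end{proof}

For example, in the ring of $\ell$ sets from the introduction,
$M(c)\le\ell\sum_{k\ge\ell}(ce)^k$. So $d\mu\to1/e$ in probability whenever $d$ and
$\ell$ both tend to infinity, at any relative rate.

\subsection{Dense networks}

Let $T(z)=\sum_{k\ge1}k^{k-1}z^k/k!$ be the tree function, for which $T(1/e)=1$. The
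lower bound in part (b) below is the union bound of \cite{DSW}, which needs only
upper bounds on the numbers of paths and cycles.

\begin{theorem}\label{thm:dense}
Consider $d$-regular networks with $n=O(d)$ vertices, as $d\to\infty$. Let
$\omega_1,\dots,\omega_n$ be the eigenvalues of the adjacency matrix divided by $d$.
\begin{enumerate}
\item[(a)] For fixed $c<1/e$,
\[
 \Pr[\mu>c/d]=o(1)+
 \begin{cases}
 \exp\big[-\sum_iT(c\omega_i)\big]&\text{(directed)},\\[3pt]
 \exp\big[-\frac12\sum_i\big(T(c\omega_i)-c^2\omega_i^2\big)\big]&\text{(undirected)}.
 \end{cases}
\]
\item[(b)] We have $\Pr[\mu>1/(ed)]\ge e^{-n/d}-o(1)$. Conditional on this event,
with probability $1-o(1)$,
\[
 \mu=\frac1{ed}\left(1+\frac{\pi^2}{2\log^2 d}
   +O\Big(\frac{\log\log d}{\log^3 d}\Big)\right).
\]
\end{enumerate}
\end{theorem}

For the complete graph and digraph, (a) gives back the formulas of \cite{MW}.

\begin{proof}
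There are at most $nd^{k-1}/k$ cycles of length $k$. So they contribute at most
$(n/d)k^{k-1}c^k/k!$ to $M(c)$. In particular $M(1/e)\le n/d$, and the first claim of
(b) follows from Theorem~\ref{thm:below}(a).

For fixed $k$, only $O(nd^{k-2})$ closed walks of length $k$ repeat a vertex. So in
the directed case the $k$-cycles contribute $k^{k-1}c^k\tr(P^k)/k!+o(1)$ to $M(c)$.
In the undirected case they contribute half of this, for $k\ge3$. Since $\tr P=0$,
summing over $k$ shows that $e^{-M(c)}$ is within $o(1)$ of the expression in (a).
The functions $M$ are equicontinuous on compact subsets of $[0,1/e)$, so (a) follows
from Theorem~\ref{thm:below}.

The upper bound in (b) is Theorem~\ref{thm:main}. For the lower bound, redefine
$A=\log n+6\log\Lambda$, and let $\E_0,\Pr_0$ refer to independent exponentials $a_j$
with mean $1$. It is shown in \cite[Section~3]{DSW} that the density with which the
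walk $(s_i)$ goes from $x$ to $y$ in $k$ steps, without leaving $[0,A]$, is
\[
 O\left(\frac{\alpha^k\,\delta(x)\delta(y)}{\min(A^2,k+1)^{3/2}}\right),
\]
where $\delta(x)=\min(x+1,A-x+1)$ and $\alpha=\exp[-\pi^2/(2A^2)+O(A^{-3})]$. Hence
$\Pr_0[\Omega_k]=O(A^2\alpha^k)$ for all $k$, and
$\E_0[e^{-s_k};\Omega_k]=O(\alpha^k/A^3)$ for $k\ge A^2$. Put
\[
 \lambda_0=\frac1\alpha\Big(1-\frac{\log\Lambda}{\Lambda^3}\Big)
 =1+\frac{\pi^2}{2\Lambda^2}+O\Big(\frac{\log\Lambda}{\Lambda^3}\Big).
\]
We show that with high probability no cycle has mean weight in
$(1/(ed),\lambda_0/(ed)]$. The expected number of such cycles with length less than
$A^2$ is at most
\[
 \frac nd\sum_{k<A^2}\frac{\lambda_0^k-1}{k^{3/2}}=O(1/A).
\]
For a longer one, put $a_j=ed\,w_j/\lambda_0$, and choose the starting point so that
all $s_i\ge0$. Then either $a\in\Omega_k$, or there is an $m$ such that the first
$m-1$ coordinates lie in $\Omega_{m-1}$ and $s_m>A$. For $m$ given distinct edges,
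the probability that $(a_1,\dots,a_m)$ lies in a set $\Omega$ is at most
$(\lambda_0/d)^m\,\E_0[e^{-s_m};\Omega]$. So the expected numbers of cycles of the
first kind and of initial segments of the second kind are at most
\[
 \frac nd\sum_{k\ge A^2}O\Big(\frac{(\lambda_0\alpha)^k}{A^3}\Big)
 =O\Big(\frac1{\log\Lambda}\Big)
 \quad\text{and}\quad
 ne^{-A}\sum_{m\ge1}O\big(A^2(\lambda_0\alpha)^m\big)=O\Big(\frac1\Lambda\Big).
\]
Both tend to $0$. The event $\mu>1/(ed)$ has probability bounded away from $0$, so
the conclusion persists after conditioning on it.
\end{proof}

\end{document}
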